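\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\def\la{{\lambda}}
\def\mm{{\mathbf m}}
\def\HH{{\mathcal H}}
\def\PP{{\mathcal P}}
\def\FF{{\mathcal F}}
\def\cA{{\mathcal A}}
\def\cM{{\mathcal M}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\coeff{{\Big|}}
\def\bproof{\noindent{\sc Proof: }}
\def\endofproof{\hskip .1in $\diamondsuit$\medskip}

\title{$q$-Analogs of operators and wreath Macdonald symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zabrocki proved that the $q$-analog of any operator adding a column to the
Hall-Littlewood functions adds a column to the Macdonald functions. We extend
this theorem, and his plethystic formula for the resulting operator, to Haiman's
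wreath Macdonald functions in $r$ alphabets, for every $r$, every $r$-core and
every ordering of the alphabets. The operator is a constant term involving one
determinant and no denominators. It gives a recurrence for the wreath
$q,t$-Kostka coefficients and elementary proofs of existence, integrality and the
hook formula for the norm. The same determinant gives difference operators that
have these functions as eigenfunctions.

\noindent{\sc R\'esum\'e.}
Nous \'etendons aux fonctions de Macdonald des produits en couronne le
th\'eor\`eme de Zabrocki sur les op\'erateurs qui ajoutent une colonne.
L'op\'erateur obtenu s'\'ecrit \`a l'aide d'un seul d\'eterminant. Il fournit
une r\'ecurrence pour les coefficients de Kostka, ainsi que des preuves
\'el\'ementaires de l'existence, de l'int\'egralit\'e et de la formule de la norme.
\end{abstract}
\maketitle

\section{Introduction}

The Macdonald symmetric functions can be built from the constant $1$ by operators
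that attach one column at a time to the indexing partition. Such operators were
found by Lapointe and Vinet [LV] and by Kirillov and Noumi [KN]. Zabrocki
[Z, Theorem 6] showed that one is obtained by $q$-twisting any operator that does
the same for the Hall-Littlewood functions (see also [GZ]). Many other explicit
formulas for the Macdonald functions are now known, among them those of [HHL],
[BHMPS] and [BD].

The Macdonald functions are the case $r=1$ of Haiman's wreath Macdonald functions
[H]. These involve $r$ alphabets and, in their general form [OS], a permutation
of the alphabets that we call a coloring. Their existence, integrality and Schur
positivity were proved by geometric methods [BF], [L]. Explicit results are more
recent. They include eigenoperators [OSW], a plethystic formula for the Kostka
coefficients [RW1], tableau formulas for Pieri coefficients [RW2], and an Ext
operator formula that contains the norm [AW]. All of these rest on a theorem of
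Wen [W1] about quantum toroidal algebras, which is proved for $r\geq3$ and the
standard colorings. The case $r=2$ is left open in [RW1] and [AW], and it is noted
in [OS] that no such theorem is known for the other colorings.

In this article we extend Zabrocki's theorem to all wreath Macdonald functions
and give the column operator in closed form. We know of no earlier creation
operator for any $r\geq2$. The proof uses only Schur functions, division of
polynomials and determinants, and it does not assume that the wreath Macdonald
functions exist. It therefore gives an elementary proof of their existence and
integrality. It also gives their norms, leading coefficients and eigenoperators
for every $r$ and every coloring. Our formula contains signs, and we do not obtain
a new proof of positivity.

The second section fixes notation. In the third we define the operator, state the
main results and work out examples. In the fourth we expand the determinant as a
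difference operator, show that this operator is triangular, and prove two kernel
identities. The fifth section uses these facts to prove the main results and to
diagonalize the difference operator.

\section{Notation}

We follow [M] for partitions and symmetric functions and [Z] for plethystic
notation. Thus $\Omega=\sum_{n\ge0}h_n$, and $1^m|\mu=(\mu_1+1,\ldots,\mu_m+1)$
when $\ell(\mu)\le m$.

Fix $r\geq1$ and call the elements of $\Z/r$ {\it colors}. We work over $\Q(q,t)$
with functions that are symmetric in each of $r$ alphabets
$X=(X^{(0)},\ldots,X^{(r-1)})$. Products of Schur functions, one in each alphabet,
are orthonormal for the scalar product $\langle\,,\rangle$. If $C$ is an
$r\times r$ matrix, then $P[CX]$ is the result of replacing $X^{(j)}$ by
$\sum_kC_{jk}X^{(k)}$. The adjoint of this substitution is given by the transpose
of $C$. We set
$$(\sigma X)^{(j)}=X^{(j+1)},\qquad (\iota X)^{(j)}=X^{(-j)},\qquad
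X\cdot Y=\sum_jX^{(j)}Y^{(j)}.$$

A {\it coloring} is any bijection $u:\Z/r\to\Z/r$, and it is {\it standard} if it
is a translation. Put $u^+(x)=u(x+1)$. Row $i$ of a partition $\la$, empty or not,
is given the color $u(\la_i-i)$. Choose $m\geq\ell(\la)$, set $\beta_i=\la_i+m-i$,
and let $i_1<\cdots<i_{m_j}$ be the rows of color $j$ among the first $m$. The
partition $\la^{(j)}$ with parts
$$\la^{(j)}_a=\lfloor\beta_{i_a}/r\rfloor-(m_j-a)$$
does not depend on $m$. These partitions form the $r$-quotient of $\la$, arranged
according to $u$, and we write $s^u_\la[X]=\prod_js_{\la^{(j)}}[X^{(j)}]$. As $\la$
runs over the partitions with a fixed $r$-core, $s^u_\la$ runs once over all
products of Schur functions [M, I.1, Ex.~8]. We write $\nu\le\la$ if $\nu$ and
$\la$ have the same size and the same core and $\la$ dominates $\nu$. Set
$$c_\la=\prod(1-q^{a}t^{l+1}),\qquad c'_\la=\prod(1-q^{a+1}t^{l}),$$
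where the products are over the cells of $\la$ whose arm $a$ and leg $l$ satisfy
$r\mid a+l+1$.

The wreath Macdonald function $H^u_\la=H^u_\la[X;q,t]$ is specified by three
conditions.
\smallskip

\noindent 1. $H^u_\la[(1-q\sigma)X]$ is a linear combination of the $s^u_\nu$ with
$\nu\geq\la$.

\noindent 2. $H^u_\la[(1-t\sigma)X]$ is a linear combination of the $s^u_\nu$ with
$\nu\le\la$.

\noindent 3. The coefficient of $s^u_\la$ in $H^u_\la[(1-q\sigma)X]$ is $c'_\la$.
\smallskip

\noindent
For $r=1$ this is the function $H_\la[X;q,t]$ of [Z]. After replacing $t$ by $1/t$
and $X$ by $\iota X$, the first two conditions are those of [H] and [OS], where
the core and the coloring are recorded together as an affine permutation. In those
papers the coefficient of $s_n[X^{(0)}]$ is normalized to be $1$. We shall prove
that the two normalizations differ by a monomial.

A superscript $\vee$ means that a construction is carried out with the cyclic order
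of the colors reversed, so that $\sigma$ becomes $\sigma^{-1}$. Renaming each
color $j$ as $-j$ restores the usual order and turns $u$ into $-u$. Hence a
statement that is proved for all colorings also holds in its $\vee$ form. For
instance $H^{u\vee}_\la[X]=H^{-u}_\la[\iota X]$. The $q,t$-scalar product is
\begin{equation}\label{qtprod}
\begin{aligned}
\langle P,Q\rangle_{qt}&=\langle P[(1-q\sigma)X],Q[(1-t\sigma^{-1})X]\rangle\\
&=\langle P[(1-t\sigma)X],Q[(1-q\sigma^{-1})X]\rangle .
\end{aligned}
\end{equation}

Let $\mm=(m_0,\ldots,m_{r-1})$ be non-negative integers with sum $m\geq 1$. An
alphabet $Z$ of {\it type} $\mm$ has $m_j$ variables $z^{(j)}_1,\ldots,z^{(j)}_{m_j}$
of color $j$, and $Z^*$ is the alphabet of their inverses. For $f$ and $g$
symmetric in each color, set
$$\langle f,g\rangle_Z=f[Z^*]\,g[Z]\prod_j\prod_{a<b}
\big(1-z^{(j)}_b/z^{(j)}_a\big)\coeff_{z^0}.$$
Let $\PP^u_\mm$ be the set of partitions of length at most $m$ that have $m_j$ rows
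of color $j$ among the first $m$. These are all the partitions of length at most
$m$ with a certain core. The $s^u_\nu[Z]$ with $\nu\in\PP^u_\mm$ are exactly the
nonzero products of Schur polynomials in $Z$, and they are orthonormal for
$\langle\,,\rangle_Z$. Longer partitions with the same core have $s^u_\nu[Z]=0$.
The span $\FF_\mm$ of the $s^u_\nu[X]$ with $\nu\in\PP^u_\mm$ does not depend on $u$.

Let $p=u(-m)$ and let $\zeta$ be the product of the variables in $Z^{(p)}$. A row
has color $p$ precisely when $r\mid\beta_i$. Adding a column of height $m$ raises
each $\beta_i$ by one, and so
\begin{equation}\label{addcol}
\zeta\, s^{u^+}_\kappa[Z]=s^u_{1^m|\kappa}[Z]\qquad\hbox{for }\kappa\in\PP^{u^+}_\mm.
\end{equation}

Finally we define the $q$-analog. For a color $p$, let $\sigma_p$ agree with
$\sigma$ except that $(\sigma_pX)^{(p-1)}=0$. This matrix is nilpotent. For a
linear operator $V$ put
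\begin{equation}\label{twist}
\widetilde V^{q,p}P[X]=V^YP\big[X+(1-q\sigma)(1-q\sigma_p)^{-1}(Y-X)\big]\coeff_{Y=X}.
\end{equation}
When $r=1$ the argument of $P$ is $qX+(1-q)Y$, and this is the $q$-analog of [Z].

\section{Creation operators and examples}

\subsection{Wreath Macdonald creation operator}

Fix a color $p$ and an alphabet $Z$ of type $\mm$. Let $w$ be one more variable and
set
$$b_j(w)=\prod_{z\in Z^{(j)}}(w-z),\qquad \varphi_j(w)=\Omega[-wX^{(j)}].$$
Divide a polynomial $f(w)$ by $b_j$, so that $f=\rho+b_jf_1$ with $\deg\rho<m_j$,
and define
$$\pi_jf=\rho(w),\qquad T_jf=\rho(tw)+b_j(tw)f_1(qw),\qquad Tf=f(tw).$$
These operators act term by term on series in $X$. Reading $\varphi_j$ as a
multiplication operator, go once around the colors and form
\begin{equation}\label{Ndef}
N=\varphi_p\,T_{p+1}\,\varphi_{p+1}\,T_{p+2}\,\varphi_{p+2}\cdots
T_{p+r-1}\,\varphi_{p+r-1}\,T .
\end{equation}
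No factor changes the value at $w=0$, so $M=\pi_p\,w^{-1}(1-N)$ is well defined. Set
$$\Psi(Z;X)=\det\Big\|\,M(w^k)\big|_{w^i}\Big\|_{0\le i,k<m_p},$$
\begin{equation}\label{Hdef}
\HH_{p,\mm}P[X]=P[X+(1-q\sigma)Z^*]\;\Psi(Z;X)\prod_j\prod_{a<b}
\big(1-z^{(j)}_b/z^{(j)}_a\big)\coeff_{z^0}.
\end{equation}

In the $(i,k)$ entry of the determinant the degree in $X$ exceeds the degree in $Z$
by $i-k+1$, so in $\Psi$ the excess is $m_p$. Thus (\ref{Hdef}) is a finite sum and
$\HH_{p,\mm}$ raises degrees by $m_p$. It is the identity if $m_p=0$. Since the
$b_j$ are monic, its matrix in the Schur basis has entries in $\Z[q,t]$.

\begin{thm}\label{main}
For every $r\geq1$, every coloring $u$ and every partition $\la$, conditions 1--3
have a unique solution. If $\la=1^m|\mu$ lies in $\PP^u_\mm$ and $p=u(-m)$, then
\begin{equation}\label{rec}
\HH_{p,\mm}\,H^{u^+}_\mu[X;q,t]=H^u_{1^m|\mu}[X;q,t].
\end{equation}
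Consequently, if $p_k=u(k-1-\la'_k)$ and $\mm_k$ counts by color the rows of $\la$
that meet column $k$, then
\begin{equation}\label{rodrigues}
H^u_\la[X;q,t]=\HH_{p_1,\mm_1}\HH_{p_2,\mm_2}\cdots\HH_{p_{\la_1},\mm_{\la_1}}1 .
\end{equation}
\end{thm}

Define the wreath $q,t$-Kostka coefficients by
$H^u_\la=\sum_\nu K^u_{\nu\la}(q,t)s^u_\nu$. Then (\ref{rec}) is the recurrence
$$K^u_{\nu,1^m|\mu}(q,t)=\sum_\kappa
\big\langle\HH_{p,\mm}s^{u^+}_\kappa,s^u_\nu\big\rangle\,K^{u^+}_{\kappa\mu}(q,t),$$
whose coefficients are polynomials that depend on $\mu$ only through $\mm$.

\begin{cor}\label{conseq}
Let $n$ be the degree of $s^u_\la$.

\noindent (a) $K^u_{\nu\la}(q,t)\in\Z[q,t]$.

\noindent (b) For each $j$, the coefficient of $s_n[X^{(j)}]$ in $H^u_\la$ is a
monomial $q^at^b$.

\noindent (c) The coefficient of $s^u_\la$ in $H^u_\la[(1-t\sigma)X]$ is $c_\la$.

\noindent (d) If $\la$ and $\nu$ have the same core, then
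$\langle H^u_\la,H^{u\vee}_\nu\rangle_{qt}=\delta_{\la\nu}\,c_\la c'_\la$.

\noindent (e) $H^u_\la[X;1,1]=s_1[X^{(0)}+\cdots+X^{(r-1)}]^n$.
\end{cor}

Parts (a) and (b) say that in Haiman's normalization the Kostka coefficients are
Laurent polynomials over $\Z$. This and (e) were known from geometry. Parts (c) and
(d) evaluate the leading coefficient and the norm, the two constants that are the
subject of conjectures in [OS] (see also [W2]). For $r\geq3$ and standard colorings
the norm follows from [AW].

\subsection{The operator as a $q$-analog}

As in [Z], the operator does not have to be given by a particular formula. Put
$S^u_\nu[X]=s^u_\nu[(1-q\sigma_p)^{-1}X]$, and call $\nu\in\PP^u_\mm$ {\it short}
if $\ell(\nu)<m$.

\begin{thm}\label{any}
Let $p=u(-m)$. There are operators $V$ such that for all $\kappa\in\PP^{u^+}_\mm$

\noindent (i) $VS^{u^+}_\kappa-S^u_{1^m|\kappa}$ is a linear combination of the
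$S^u_\nu$ with $\nu$ short, and

\noindent (ii) no $s^u_\nu$ with $\nu$ short occurs in
$(VS^{u^+}_\kappa)[(1-t\sigma)X]$.

\noindent Every such operator satisfies
$\widetilde V^{q,p}H^{u^+}_\mu=H^u_{1^m|\mu}$ for all $\mu\in\PP^{u^+}_\mm$.
\end{thm}

\begin{rem}
For $r\geq2$ one cannot ask that $V$ be free of $q$ in general. Indeed
$\widetilde V^{q,p}1=V1$, while $H^{u^+}_{(r-1)}=1$ and
$H^u_{(r)}=\sum_{j=0}^{r-1}q^js_1[X^{(p+j)}]$.
\end{rem}

\subsection{Macdonald symmetric functions}

Let $r=1$, so that $S_\nu=s_\nu$. Suppose that $V$ sends the Hall-Littlewood
function $H_\mu[X;t]$ to $H_{1^m|\mu}[X;t]$ whenever $\ell(\mu)\le m$. These
$H_\mu[X;t]$ span $\FF_\mm$. Condition (i) holds because the Kostka-Foulkes
polynomials satisfy $K_{1^m|\kappa,1^m|\mu}(t)=K_{\kappa\mu}(t)$. Condition (ii)
holds because $H_\la[(1-t)X;t]$ contains only $s_\nu$ with $\nu\le\la$. So for
$r=1$, Theorem \ref{any} gives [Z, Theorem 6].

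In this case $N=\varphi_0T$ and
$$z_1\cdots z_m\,\Psi=\det\big\|z_i^{k}(1-t^{k}\Omega[-z_iX])\big\|\big/
\det\big\|z_i^{k}\big\|\qquad(1\le i\le m,\ 0\le k<m).$$
After symmetrizing in the $z_i$, (\ref{Hdef}) agrees with the formula of
[Z, Theorem 16].

\subsection{Two colors}

Take $r=2$, $u(x)=x$ and $\la=(2,2)$. Write $A=X^{(0)}$ and $B=X^{(1)}$, and let
$z_j$ be the single variable of color $j$. Both columns have $\mm=(1,1)$, and
$p_1=0$, $p_2=1$. We have $T_1w=tw$ and $T_1w^2=qtw^2+(t-q)z_1w$, so for $p=0$
\begin{multline*}
\Psi=e_1[A]+te_1[B]-z_0\big(e_2[A]+te_1[A]e_1[B]+qte_2[B]\big)\\
-z_1(t-q)e_2[B]+\cdots .
\end{multline*}
Exchanging the colors gives $P=\HH_{1,\mm}1=te_1[A]+e_1[B]$. Then
$$P[X+(1-q\sigma)Z^*]=P+(t-q)/z_0+(1-qt)/z_1,$$
and the constant term of the product with $\Psi$ is
$$H^u_{22}=ts_2[A]+qs_{11}[A]+(1+qt)s_1[A]s_1[B]+ts_2[B]+qs_{11}[B].$$
The same operator applied to $H^{u^+}_{2}=e_1[A]+qe_1[B]$ gives
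$$H^u_{31}=s_2[A]+q^2s_{11}[A]+(q+q^2t)s_1[A]s_1[B]+qts_2[B]+q^3ts_{11}[B].$$

\subsection{A nonstandard coloring}

Take $r=3$, $u(x)=-x$ and $\la=(3,3)$. All three columns have $\mm=(0,1,1)$, and
$(p_1,p_2,p_3)=(2,1,0)$. Write $A=X^{(2)}+qX^{(0)}$ and $B=X^{(1)}$. The last two
columns produce $P=te_1[A]+e_1[B]$, for which
$$P[X+(1-q\sigma)Z^*]=P+(t-q)/z_2+(1-q^2t)/z_1 .$$
For the first column
\begin{multline*}
\Psi=e_1[A]+qte_1[B]-z_2\big(e_2[A]+qte_1[A]e_1[B]+q^3te_2[B]\big)\\
-z_1q(t-q)e_2[B]+\cdots,
\end{multline*}
and therefore
$$H^u_{33}=ts_2[A]+qs_{11}[A]+(1+q^2t)s_1[A]s_1[B]+qts_2[B]+q^2s_{11}[B].$$
As a check, the coefficient of $s_1[X^{(1)}]s_1[X^{(2)}]$ in
$H^u_{33}[(1-q\sigma)X]$ is $(1-q^3)(1-q^2t)=c'_{33}$.

\section{Determinants and difference operators}

A rotation of the colors commutes with $\sigma$, so in this section we may take
$p=0$. Let $L$ be the operator $\pi_0N$ on polynomials in $w$ of degree less than
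$m_0$. On this space $1-L=(\pi_0w)M$, and $\pi_0w$ has determinant $\zeta$. Hence
\begin{equation}\label{detL}
\det(1-L)=\zeta\,\Psi .
\end{equation}

We expand $\det(1-vL)$ by Lagrange interpolation. For $z\in Z^{(j)}$ put
$$\xi_z(w)=\frac{b_j(w)}{(w-z)b_j'(z)},\qquad\theta_j(w)=\frac{b_j(tw)}{b_j(qw)}.$$
Since $\pi_jf=\sum_zf(z)\xi_z$, we have
\begin{equation}\label{pointwise}
(T_jf)(a)=\theta_j(a)f(qa)+\sum_{z\in Z^{(j)}}C_j(a,z)f(z),
\end{equation}
\begin{equation}\label{twoforms}
C_j(a,z)=\xi_z(ta)-\theta_j(a)\xi_z(qa)
=\frac az\big(t\,\xi_z(ta)-q\,\theta_j(a)\xi_z(qa)\big).
\end{equation}
The two forms agree because $(ta-z)\xi_z(ta)=\theta_j(a)(qa-z)\xi_z(qa)$.

A {\it letter} is a variable of $Z$, called its {\it base}, times a monomial in $q$
and $t$. Define sets of letters by $E_0=Z^{(0)}$ and $E_j=Z^{(j)}\cup qE_{j-1}$ for
$0<j<r$. For these $j$, extend $C_j$ to an $E_{j-1}\times E_j$ matrix by putting
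$C_j(a,qa)=\theta_j(a)$ and making the remaining entries zero. Let $C_0$ be the
$E_{r-1}\times E_0$ matrix $C_0(a,z)=\xi_z(ta)$, and let $\Phi_j$ be the diagonal
matrix of the values of $\varphi_j$ on $E_j$. If a polynomial of degree less than
$m_0$ is represented by its values on $Z^{(0)}$, then by (\ref{pointwise}) the
matrix of $L$ is
\begin{equation}\label{matrix}
\Phi_0\,C_1\Phi_1\cdots C_{r-1}\Phi_{r-1}\,C_0 .
\end{equation}

Call $A=(A_0,\ldots,A_{r-1})$ a {\it chain} if the $A_j$ are sets of a common size
$|A|$, with $A_0\subseteq Z^{(0)}$ and $A_j\subseteq Z^{(j)}\cup qA_{j-1}$ for
$0<j<r$. Reading $A_{-1}$ as $A_{r-1}$, set
$$C_A=\prod_{j=0}^{r-1}\det\|C_j(a,a')\|_{a\in A_{j-1},\,a'\in A_j},\qquad
Z_A^{(j)}=Z^{(j)}+qA_{j-1}-A_j .$$
Each $A_j$ is ordered in the same way in the two places where it occurs, and then
$C_A$ does not depend on the orders. The alphabet $Z_A$ has $m_j$ letters of color
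$j$, and every variable is the base of exactly one of its letters. Define
\begin{equation}\label{Ddef}
D(v)f[Z]=\sum_{\hbox{\scriptsize chains }A}(-v)^{|A|}\,C_A\,f[Z_A].
\end{equation}
For $r=1$ this is the generating function of Macdonald's operators [M, VI.3].

\begin{prop}\label{symbol}
We have
\begin{equation}\label{CB}
\det(1-vL)=\sum_A(-v)^{|A|}\,C_A\prod_j\prod_{a\in A_j}\varphi_j(a).
\end{equation}
If $X=(1-q\sigma)U$, then
\begin{equation}\label{DOmega}
D(v)\,\Omega[U\cdot Z]=\det(1-vL)\,\Omega[U\cdot Z].
\end{equation}
In particular $D(v)$ acts on the polynomials that are symmetric in each color, and
it preserves degree.
\end{prop}

\bproof Write $\det(1-vL)$ as a sum of principal minors of (\ref{matrix}) and apply
the Cauchy-Binet formula. For $j>0$ the minor of $C_j$ has a zero column unless
$A_j\subseteq Z^{(j)}\cup qA_{j-1}$, so only chains contribute. This is (\ref{CB}).
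If $X=(1-q\sigma)U$, then $\varphi_j(a)=\Omega[qaU^{(j+1)}-aU^{(j)}]$, and the
double product in (\ref{CB}) is $\Omega[U\cdot Z_A]/\Omega[U\cdot Z]$. The last
assertion follows by taking the coefficient of a product of Schur functions in $U$.
\endofproof

The operator $D(v)$ does not involve the coloring. It is nevertheless triangular
for every coloring with $u(-m)=p$, and this is why all colorings can be treated
together.

\begin{prop}\label{triang}
Let $u(-m)=p$ and $\la\in\PP^u_\mm$. Then $D(v)s^u_\la[Z]$ is a linear combination
of the $s^u_\nu[Z]$ with $\nu\le\la$, and the coefficient of $s^u_\la[Z]$ is
$$\varepsilon_\la(v)=\prod_{\substack{1\le i\le m\\ r\mid\la_i+m-i}}
\big(1-vq^{\la_i}t^{m-i}\big).$$
The same holds for $D^\vee(v)$.
\end{prop}

The proof needs one estimate. Let $\Delta$ denote the Vandermonde product of a set
of letters, and put $\Delta(Z)=\prod_j\Delta(Z^{(j)})$. For a set $S$ of variables
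and a rational function $f$, let $\deg_Sf$ be the degree in $\tau$ of the function
obtained by multiplying each variable of $S$ by $\tau$.

\begin{lem}\label{estimate}
Let $A$ be a chain, let $\alpha_j$ be the number of letters of $A_j$ with base in
$S$, and put $d_j=\alpha_{j-1}-\alpha_j$. Then
$$\deg_S\big(C_A\,\Delta(Z)/\Delta(Z_A)\big)\le\sum_{j=1}^{r-1}\min(0,d_j).$$
\end{lem}

\bproof If $O\subseteq Z^{(j)}$ and $I$ is any set of $|O|$ letters, Cramer's rule
gives
\begin{equation}\label{cramer}
\det\|\xi_z(a)\|_{a\in I,\,z\in O}=\pm\Delta(Z^{(j)}-O+I)/\Delta(Z^{(j)}).
\end{equation}
For letters with distinct bases, $\deg_S\Delta$ depends only on the bases. We treat
one color at a time. By (\ref{cramer}) the factor of color $0$ is
$$\pm\Delta(Z^{(0)}-A_0+tA_{r-1})/\Delta(Z^{(0)}-A_0+qA_{r-1}),$$
which has degree $0$.

For $j>0$ let $O=A_j\cap Z^{(j)}$ and $I=\{a\in A_{j-1}:qa\notin A_j\}$, so that
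$Z_A^{(j)}=Z^{(j)}-O+qI$. No letter $a$ of $A_{j-1}$ has its base in $Z^{(j)}$, and
so $\deg_S\theta_j(a)=0$. The only nonzero entry in a column $qa$ of $C_j$ is
$\theta_j(a)$. It remains to bound the degree of
$$\det\|C_j(a,z)\|_{a\in I,\,z\in O}\cdot\Delta(Z^{(j)})/\Delta(Z^{(j)}-O+qI).$$
Split each row into two terms by the first form of (\ref{twoforms}), and apply
(\ref{cramer}). Each resulting term is, up to sign, a product of values of
$\theta_j$ and a ratio of two Vandermonde products with the same bases. So the
degree is at most $0$. The second form of (\ref{twoforms}) gives terms of the same
kind, multiplied by constants and by $\prod_{a\in I}a/\prod_{z\in O}z$. The last
factor has degree $d_j$, so the degree is also at most $d_j$. \endofproof

\bproof (of Proposition \ref{triang}) For a color $j$ let
$\gamma_j\in\{0,\ldots,r-1\}$ be defined by $u(\gamma_j-m)=j$. Then $\gamma_0=0$,
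and $0<\gamma_j<r$ for the other colors. In a monomial, give the weight
$re+\gamma_j$ to a variable of color $j$ that has exponent $e$. Then
$\Delta(Z)s^u_\la[Z]$ is the signed sum of the monomials whose weights are
$\beta_1,\ldots,\beta_m$ in some order.

Let $|S|=k$ and let $\gamma(S)$ be the sum of the $\gamma_j$ over the variables in
$S$. The alphabet $Z_A^{(j)}$ has $d_j$ more letters with base in $S$ than
$Z^{(j)}$ has, and therefore
$$r\deg_S\big(\Delta(Z_A)s^u_\la[Z_A]\big)+\gamma(S)+\sum_{j>0}\gamma_jd_j
\le\beta_1+\cdots+\beta_k .$$
For $j>0$ we have $r\min(0,d_j)\le\gamma_jd_j$, with equality only if $d_j=0$. So
Lemma \ref{estimate} gives
\begin{equation}\label{bound}
r\deg_S\big(\Delta(Z)\,C_A\,s^u_\la[Z_A]\big)+\gamma(S)\le\beta_1+\cdots+\beta_k,
\end{equation}
and the inequality is strict unless $\alpha_0=\cdots=\alpha_{r-1}$.

Suppose that $s^u_\nu$ occurs in $D(v)s^u_\la$. Take a monomial of
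$\Delta(Z)s^u_\nu[Z]$ and let $S$ consist of its $k$ variables of largest weight.
This monomial occurs in $\Delta(Z)D(v)s^u_\la$, so (\ref{bound}) shows that
$\nu_1+\cdots+\nu_k\le\la_1+\cdots+\la_k$. Since $D(v)$ preserves degree,
$\nu\le\la$.

For the diagonal coefficient, rename the variables $z_1,\ldots,z_m$ so that $z_i$
has the color of row $i$ of $\la$, and write the factors of $\Delta(Z)$ as
$z_i-z_{i'}$ with $i<i'$. We need the coefficient of
$z^n=\prod_iz_i^{\lfloor\beta_i/r\rfloor}$ in $\Delta(Z)D(v)s^u_\la$. Put
$x_k=z_{k+1}/z_k$. Each quotient $\Delta(Z)C_As^u_\la[Z_A]/z^n$ is a Laurent
polynomial in the $x_k$ divided by a polynomial with nonzero constant term. Its
order in $x_k$ is minus its degree with respect to $S=\{z_1,\ldots,z_k\}$. By
(\ref{bound}) it is a power series, and its constant term vanishes unless
$\alpha_0=\cdots=\alpha_{r-1}$ for every $k$. This forces all the $A_j$ to have the
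same bases, that is, $A_j=q^jA_0$.

For such a chain, $Z_A$ is $Z$ with the variables of $A_0$ multiplied by $q^r$, and
$$\frac{C_A\,\Delta(Z)}{\Delta(Z_A)}=
\frac{\Delta(Z^{(0)})|_{A_0\to tq^{r-1}A_0}}{\Delta(Z^{(0)})|_{A_0\to q^rA_0}}
\prod_{a\in A_0}\prod_{j=1}^{r-1}\frac{b_j(tq^{j-1}a)}{b_j(q^ja)} .$$
At $x=0$ each pair $i<i'$ with $z_i\in A_0$ contributes $t/q$ to this expression,
and every other pair contributes $1$. The constant term of
$\Delta(Z_A)s^u_\la[Z_A]/z^n$ is $\prod_{z_i\in A_0}q^{\beta_i}$. So the chain
contributes $\prod_{z_i\in A_0}(-vq^{\la_i}t^{m-i})$, and the sum over
$A_0\subseteq Z^{(0)}$ is $\varepsilon_\la(v)$. The coloring was arbitrary, so the
statement for $D^\vee(v)$ follows too. \endofproof

Now let $Y$ be a second alphabet of type $\mm$, and let $\eta$ be the product of the
variables in $Y^{(p)}$. Set
$$\Pi=\Omega\Big[Z\cdot\frac{1-t\sigma}{1-q\sigma}Y\Big]
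=\Omega\Big[Y\cdot\frac{1-t\sigma^{-1}}{1-q\sigma^{-1}}Z\Big].$$
From here on $D$ acts on $Z$ and $D^\vee$ acts on $Y$.

\begin{prop}\label{kernel}
The series $\Psi(Z;(1-t\sigma)Y)$ is divisible by $\eta$, and
\begin{equation}\label{ker1}
D(v)\Pi=D^\vee(v)\Pi,
\end{equation}
\begin{equation}\label{ker2}
\zeta^{-1}D(1)\Pi=D^\vee(t/q)\,(\eta\,\Pi).
\end{equation}
\end{prop}

\bproof Take $X=(1-t\sigma)Y$ throughout. With
$g_j(w)=\prod_{y\in Y^{(j)}}(1-yw)$ we have $\varphi_j(w)=g_j(w)/g_{j+1}(tw)$. In
this proof the superscript $\vee$ also exchanges $Y$ and $Z$. By (\ref{DOmega}),
equation (\ref{ker1}) says that $\det(1-vL)=\det(1-vL^\vee)$. We show that $L$ and
$L^\vee$ are conjugate to a pair of adjoint operators. The device is a formal
version of the classical decomposition of the Hardy space by a finite Blaschke
product.

Let $R=\Q(q,t)[[Y,Z]]$, and let $\cA=\Q(q,t)[w][[Y,Z]]$ be the ring of power series
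whose coefficients are polynomials in $w$. Put $B_j=b_j/g_j$ and
$$\cM_j=\{\rho/g_j:\rho\in R[w],\ \deg\rho<m_j\}.$$
Division by $b_j$ does not lower the degree in $Y$ and $Z$, so it extends to $\cA$,
with unique quotient and remainder. Hence $\cA=\cM_j\oplus B_j\cA$. Let $\Sigma_j$
be the identity on $\cM_j$ and send $B_j(w)f(w)$ to $B_j(w)f(qw/t)$. Let $\Gamma$ be
the projection onto $\cM_0$ along $B_0\cA$. Then
$$T_j=Tg_j\Sigma_jg_j^{-1},\qquad\varphi_jT=g_jTg_{j+1}^{-1},\qquad
\pi_0=g_0\Gamma g_0^{-1}.$$
Substituting in (\ref{Ndef}) gives
\begin{equation}\label{conj}
g_0^{-1}Ng_0=T\Sigma_1T\Sigma_2\cdots\Sigma_{r-1}T .
\end{equation}
So $L$ is conjugate to $\Gamma T\Sigma_1\cdots\Sigma_{r-1}T$ on $\cM_0$. In the same
way $L^\vee$ is conjugate to $\Gamma^\vee T\Sigma^\vee_{r-1}\cdots\Sigma^\vee_1T$
on $\cM_0^\vee$.

Consider the symmetric $R$-bilinear form $(f,h)=f(w)h(1/w)|_{w^0}$ on $\cA$. Every
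dilation $f(w)\mapsto f(cw)$ is self-adjoint. In $\Q(q,t)[w,w^{-1}][[Y,Z]]$ we have
$B_j^\vee(1/w)=g_j(w)/b_j(w)$, and $\rho/b_j$ contains only negative powers of $w$
when $\deg\rho<m_j$. From this and its $\vee$ form,
$$(B_jf,B_j^\vee h)=(f,h),\qquad(\cM_j,B_j^\vee\cA)=0,\qquad(B_j\cA,\cM_j^\vee)=0 .$$
Thus $\Sigma_j^\vee$ is adjoint to $\Sigma_j$. For $f\in\cM_0$ and $h\in\cM_0^\vee$
we get
$$(\Gamma T\Sigma_1\cdots\Sigma_{r-1}Tf,\,h)
=(f,\,\Gamma^\vee T\Sigma^\vee_{r-1}\cdots\Sigma^\vee_1Th).$$
The pairing of $\cM_0$ with $\cM_0^\vee$ is perfect, because the matrix of the
$(w^i/g_0,w^k/g_0^\vee)$ is the identity at $Y=Z=0$. This proves (\ref{ker1}).

For (\ref{ker2}) we may assume $m_0>0$, since otherwise both sides equal $\Pi$.
Replacing $Z$ by $Z_A$ multiplies $\zeta$ by
$\prod_{a\in A_{r-1}}qa/\prod_{a\in A_0}a$. Formula (\ref{CB}) holds for arbitrary
diagonal matrices $\Phi_j$, so $D(v)(\zeta\Pi)=\det(1-vL')\,\zeta\Pi$, where $L'$
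is obtained from (\ref{matrix}) by dividing $\varphi_0$ by $w$ and multiplying
$\varphi_{r-1}$ by $qw$. Since $Tw=twT$, this means $L'=(q/t)\pi_0w^{-1}Nw$. Hence
$1-(t/q)L'=Mw$ and
$$D(t/q)(\zeta\Pi)=\Psi'\,\zeta\Pi,\qquad\hbox{where }
\Psi'=\det\big(M(w),\ldots,M(w^{m_0})\big).$$
Compare this with $\Psi=\det(M(1),\ldots,M(w^{m_0-1}))$. As $\deg g_j\le m_j$, we
have $1\in\cM_j\oplus RB_j$ and so $\Sigma_j1=1$. By (\ref{conj}), $Ng_0=g_0$, that
is, $Mg_0=0$. Now $g_0=1+\cdots+(-1)^{m_0}\eta w^{m_0}$, and using this relation to
eliminate the column $M(1)$ gives $\Psi=\eta\Psi'$. This is the divisibility
statement. By (\ref{detL}) it also says that $D(1)\Pi=\eta D(t/q)(\zeta\Pi)$. The
$\vee$ form of the last equation is $D^\vee(1)\Pi=\zeta D^\vee(t/q)(\eta\Pi)$, and
(\ref{ker1}) turns it into (\ref{ker2}). \endofproof

\section{Difference operators and wreath Macdonald symmetric functions}

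The idea of extracting a column operator from the action of $D(1)$ on a Cauchy
kernel comes from the case $r=1$ in [KN] and [GZ]. There the Macdonald functions are
known in advance. Here we take (\ref{rodrigues}) as a definition and verify the
three conditions.

We will use the identity
\begin{equation}\label{adjoint}
\langle F[U+Z],f\rangle_Z=\langle F[Z],\,\Omega[U\cdot Z]\,f\rangle_Z
\qquad\hbox{for }F\in\FF_\mm .
\end{equation}
When $F$ and $f$ are products of Schur functions, both sides are the corresponding
product of skew Schur functions in $U$.

For partitions of the same size and core, write $\nu\prec\la$ if $\nu'$ is
lexicographically larger than $\la'$. This is a total order that refines $<$. It is
preserved by adding a column, and $\nu\prec\la$ whenever $\ell(\nu)>\ell(\la)$.

\begin{lem}\label{weak}
Let $G^u_\la$ be the right hand side of (\ref{rodrigues}). There are coefficients
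$a_\nu$ and $a'_\nu$ such that
\begin{align}
G^u_\la[(1-q\sigma)X]&=c'_\la s^u_\la+\sum_{\nu>\la}a'_\nu s^u_\nu,\label{qside}\\
G^u_\la[(1-t\sigma)X]&=c_\la s^u_\la+\sum_{\nu\prec\la}a_\nu s^u_\nu.\label{tside}
\end{align}
\end{lem}

\bproof We use induction on the number of columns, for all colorings at once. The
empty partition is clear. Let $\la=1^m|\mu$, with $p$ and $\mm$ as in Theorem
\ref{main}, so that $G^u_\la=\HH_{p,\mm}G^{u^+}_\mu$. By (\ref{addcol}) this has the
same degree as $s^u_\la$. The cell in row $i$ of the first column has arm $\la_i-1$,
leg $m-i$ and hook length $\beta_i$. Therefore
\begin{equation}\label{hooks}
c'_\la=\varepsilon_\la(1)\,c'_\mu,\qquad c_\la=\varepsilon_\la(t/q)\,c_\mu .
\end{equation}

Put $F[X]=G^{u^+}_\mu[(1-q\sigma)X]$. By induction
$F=\sum_{\kappa\geq\mu}f_\kappa s^{u^+}_\kappa$ with $f_\mu=c'_\mu$. Each such
$\kappa$ has length at most $m$, so $F\in\FF_\mm$. Equations (\ref{Hdef}),
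(\ref{adjoint}), (\ref{detL}) and (\ref{DOmega}) now give
\begin{equation}\label{key}
G^u_\la[(1-q\sigma)U]=\big\langle F[Z],\,\zeta^{-1}D(1)\Omega[U\cdot Z]\big\rangle_Z .
\end{equation}
Expand $\Omega[U\cdot Z]=\sum_{\nu\in\PP^u_\mm}s^u_\nu[U]s^u_\nu[Z]$. By
(\ref{addcol}), the coefficient of $s^u_\nu[U]$ in (\ref{key}) is
$$\sum_{\kappa\geq\mu}f_\kappa\big\langle s^u_{1^m|\kappa},D(1)s^u_\nu\big\rangle_Z .$$
By Proposition \ref{triang} a term vanishes unless $\nu\geq1^m|\kappa\geq\la$, and
for $\nu=\la$ the sum is $c'_\mu\varepsilon_\la(1)$. This is (\ref{qside}).

Next put $U=(1-q\sigma)^{-1}(1-t\sigma)Y$ in (\ref{key}), with $Y$ of type $\mm$.
Then $\Omega[U\cdot Z]=\Pi$, and
$\langle F,\Pi\rangle_Z=F[U]=G^{u^+}_\mu[(1-t\sigma)Y]$. By (\ref{ker2}),
$$G^u_\la[(1-t\sigma)Y]=D^\vee(t/q)\big(\eta\,G^{u^+}_\mu[(1-t\sigma)Y]\big).$$
By induction and (\ref{addcol}), the expression in parentheses is
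$c_\mu s^u_\la[Y]$ plus terms $s^u_\nu[Y]$ with $\nu\prec\la$. Proposition
\ref{triang} and (\ref{hooks}) give (\ref{tside}) in the alphabet $Y$. The only
terms lost in passing from $X$ to $Y$ have $\ell(\nu)>m$, and these satisfy
$\nu\prec\la$. \endofproof

\bproof (of Theorem \ref{main}) By Lemma \ref{weak}, $G^u_\la$ satisfies conditions
1 and 3. The lemma also holds for $G^{u\vee}_\nu$, with $\sigma^{-1}$ in place of
$\sigma$. Let $\la$ and $\nu$ have the same size and core. The first line of
(\ref{qtprod}) shows that $\langle G^u_\la,G^{u\vee}_\nu\rangle_{qt}=0$ unless
$\la\preceq\nu$, and the second shows that it is $0$ unless $\nu\preceq\la$. For
$\nu=\la$ only the leading terms contribute, so
\begin{equation}\label{orth}
\langle G^u_\la,G^{u\vee}_\nu\rangle_{qt}=\delta_{\la\nu}\,c_\la c'_\la .
\end{equation}
By the $\vee$ form of (\ref{qside}), $s^u_\nu$ is a linear combination of the
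$G^{u\vee}_\kappa[(1-q\sigma^{-1})X]$ with $\kappa\geq\nu$. So by (\ref{orth}),
$\langle G^u_\la[(1-t\sigma)X],s^u_\nu\rangle=0$ unless $\la\geq\nu$. This is
condition 2.

The $G^u_\nu$ with a given core now form a basis that is triangular in both senses,
with nonzero leading coefficients. A function that satisfies condition 1 lies in the
span of the $G^u_\nu$ with $\nu\geq\la$. One that satisfies condition 2 lies in the
span of those with $\nu\le\la$. So $G^u_\la$ is the only solution of conditions
1--3, which proves (\ref{rodrigues}) and (\ref{rec}). \endofproof

\bproof (of Corollary \ref{conseq}) Part (a) holds because each $\HH_{p,\mm}$ has a
matrix over $\Z[q,t]$. Part (c) is contained in (\ref{tside}), and (d) is
(\ref{orth}).

The coefficient in (b) is the value of $H^u_\la$ at $X^{(j)}=1$, with the other
alphabets zero. Consider one operator $\HH_{p,\mm}$, and rotate the colors so that
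$p=0$ and $0\le j<r$. At this value of $X$ we have $\varphi_j=1-w$, and the other
$\varphi_i$ are $1$. Modulo lower powers of $w$, $T_iw^k=[k]_iw^k$, where
$[k]_i=t^{\min(k,m_i)}q^{k-\min(k,m_i)}$. So the matrix of $M$ is triangular and
$$\Psi=\prod_{k=0}^{m_0-1}\Big(t^k\prod_{i=1}^{j}[k+1]_i\prod_{i=j+1}^{r-1}[k]_i\Big).$$
This does not depend on $Z$. Hence $\HH_{p,\mm}$ multiplies the value in question by
this monomial, and (b) follows from (\ref{rodrigues}).

For (e) put $\overline X=X^{(0)}+\cdots+X^{(r-1)}$ and $q=t=1$. Replacing $X$ by
$X+(1-\sigma)Z^*$ does not change $\overline X$, so on functions of $\overline X$
the operator $\HH_{p,\mm}$ is multiplication by $\Psi(0;X)$. Here $N$ is
multiplication by $\Omega[-w\overline X]$. At $Z=0$ the matrix of $M$ is then
triangular, with all diagonal entries equal to $s_1[\overline X]$. \endofproof

\bproof (of Theorem \ref{any}) Define
$$V_0P[X]=\big\langle P[X+(1-q\sigma_p)Z],\,\Psi(Z;X)\big\rangle_Z .$$
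Comparing (\ref{twist}) with (\ref{Hdef}) gives
$\widetilde{V_0}^{q,p}=\HH_{p,\mm}$. We check that $V_0$ satisfies (i) and (ii).

Put $X=(1-q\sigma_p)U$, so that $S^u_\nu[X]=s^u_\nu[U]$. By (\ref{adjoint}),
(\ref{addcol}), (\ref{detL}) and (\ref{CB}),
$$V_0S^{u^+}_\kappa=\Big\langle s^u_{1^m|\kappa}[Z],\
\sum_A(-1)^{|A|}C_A\,\Omega[U\cdot Z_A^-]\Big\rangle_Z,$$
where $Z_A^-$ is $Z_A$ without the letters $qA_{p-1}$ of color $p$. Only the
$s^u_\nu[U]$ with $\nu\in\PP^u_\mm$ occur here. If $\nu$ is not short, then
$\nu^{(p)}$ has $m_p$ parts, so $s^u_\nu[Z_A^-]=0$ for every chain with $|A|>0$. The
coefficient of such an $s^u_\nu[U]$ is therefore $\delta_{\nu,1^m|\kappa}$, and (i)
holds. By Proposition \ref{kernel}, $(V_0P)[(1-t\sigma)Y]$ is divisible by $\eta$
for every $P$. By (\ref{addcol}) this gives (ii).

Now let $V$ be any operator that satisfies (i) and (ii). The difference
$Q=(V-V_0)S^{u^+}_\kappa$ is a combination of the $S^u_\nu$ with $\nu$ short, and no
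$s^u_\nu$ with $\nu$ short occurs in $Q[(1-t\sigma)X]$. In each degree this is a
square homogeneous linear system, whose matrix is polynomial in $q,t$ and is the
identity at $q=t=0$. So $Q=0$.

We finish as in [Z, Lemma 7]. With $F[X]=H^{u^+}_\mu[(1-q\sigma)X]\in\FF_\mm$, the
function on which $V^Y$ acts in (\ref{twist}) is
$$F\big[\big((1-q\sigma)^{-1}-(1-q\sigma_p)^{-1}\big)X+(1-q\sigma_p)^{-1}Y\big].$$
By the addition formula for Schur functions, this is a combination of the
$S^{u^+}_\kappa[Y]$ with $\kappa\in\PP^{u^+}_\mm$, on which $V$ and $V_0$ agree.
Hence $\widetilde V^{q,p}H^{u^+}_\mu=\HH_{p,\mm}H^{u^+}_\mu=H^u_{1^m|\mu}$.
\endofproof

We end by diagonalizing the operator (\ref{Ddef}). Put
$J^u_\la[X]=H^u_\la[(1-t\sigma)X]$.

\begin{thm}\label{eigen}
Let $r\geq1$, let $u$ be any coloring, let $p=u(-m)$ and let $Y$ have type $\mm$.
For every $\la\in\PP^u_\mm$,
$$D^\vee(v)\,J^u_\la[Y]=\prod_{\substack{1\le i\le m\\ r\mid\la_i+m-i}}
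\big(1-vq^{\la_i}t^{m-i}\big)\;J^u_\la[Y].$$
\end{thm}

\bproof The argument is Macdonald's [M, VI.2--4]. By (\ref{orth}), the functions
$J^u_\la/c_\la c'_\la$ and $H^{u\vee}_\la[(1-q\sigma^{-1})X]$ with a fixed core are
dual bases. Hence
$$\Pi=\sum_{\la\in\PP^u_\mm}\frac{J^u_\la[Y]\,J^{u\vee}_\la[Z]}{c_\la c'_\la},$$
since longer partitions contribute zero by condition 2. The $J^u_\la[Y]$ in this sum
are linearly independent, and so are the $J^{u\vee}_\la[Z]$. By Proposition
\ref{triang} we may write
$$D^\vee(v)J^u_\la=\sum_{\nu\le\la}a_{\nu\la}J^u_\nu,\qquad
D(v)J^{u\vee}_\la=\sum_{\nu\le\la}a^\vee_{\nu\la}J^{u\vee}_\nu,$$
with $a_{\la\la}=\varepsilon_\la(v)$. The coefficient of
$J^u_\nu[Y]J^{u\vee}_\la[Z]$ in (\ref{ker1}) gives
$a_{\nu\la}/c_\la c'_\la=a^\vee_{\la\nu}/c_\nu c'_\nu$, and the right hand side is
zero for $\nu<\la$. \endofproof

As $m$ runs through $r$ consecutive values that are at least $\ell(\la)$, these
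eigenvalues determine $\la$. For standard colorings, operators with eigenvalues of
this form were obtained from the shuffle algebra by Orr, Shimozono and Wen [OSW].
Theorem \ref{eigen} includes the nonstandard colorings, and its proof does not
require $r\geq3$.

\section{Bibliography}

\begin{list}{}{\setlength{\leftmargin}{18mm}\setlength{\labelwidth}{16mm}}

\item[{[AW]}] S.~Albion Ferlinc and J.~J.~Wen, Ext operators for wreath Macdonald
polynomials, arXiv:2508.10772.

\item[{[BD]}] H.~Ben Dali and M.~D'Adderio, Macdonald characters from a new formula
for Macdonald polynomials, arXiv:2404.03904.

\item[{[BF]}] R.~Bezrukavnikov and M.~Finkelberg, Wreath Macdonald polynomials and
the categorical McKay correspondence (with an appendix by V.~Vologodsky),
{\it Camb. J. Math.} {\bf 2} (2014), 163--190.

\item[{[BHMPS]}] J.~Blasiak, M.~Haiman, J.~Morse, A.~Pun and G.~H.~Seelinger,
A raising operator formula for Macdonald polynomials, arXiv:2307.06517.

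\item[{[GZ]}] A.~M.~Garsia and M.~Zabrocki, Polynomiality of the $q,t$-Kostka
revisited, {\it Algebraic combinatorics and computer science}, Springer Italia,
Milan (2001), 473--491.

\item[{[H]}] M.~Haiman, Combinatorics, symmetric functions, and Hilbert schemes,
{\it Current developments in mathematics, 2002}, Int. Press (2003), 39--111.

\item[{[HHL]}] J.~Haglund, M.~Haiman and N.~Loehr, A combinatorial formula for
Macdonald polynomials, {\it J. Amer. Math. Soc.} {\bf 18} (2005), 735--761.

\item[{[KN]}] A.~N.~Kirillov and M.~Noumi, $q$-difference raising operators for
Macdonald polynomials and the integrality of transition coefficients,
{\it CRM Proc. Lecture Notes} {\bf 22} (1999), 227--243.

\item[{[L]}] I.~Losev, On Procesi bundles, {\it Math. Ann.} {\bf 359} (2014),
729--744.

\item[{[LV]}] L.~Lapointe and L.~Vinet, Rodrigues formulas for the Macdonald
polynomials, {\it Adv. Math.} {\bf 130} (1997), 261--279.

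\item[{[M]}] I.~G.~Macdonald, ``Symmetric Functions and Hall Polynomials,'' second
edition, Oxford Univ. Press, 1995.

\item[{[OS]}] D.~Orr and M.~Shimozono, Wreath Macdonald polynomials, a survey,
arXiv:2308.12166.

\item[{[OSW]}] D.~Orr, M.~Shimozono and J.~J.~Wen, Wreath Macdonald operators,
arXiv:2211.03851.

\item[{[RW1]}] M.~Romero and J.~J.~Wen, Tesler identities for wreath Macdonald
polynomials, arXiv:2505.01732.

\item[{[RW2]}] M.~Romero and J.~J.~Wen, Five-term relations for wreath Macdonald
polynomials and tableau formulas for Pieri coefficients, arXiv:2505.15606.

\item[{[W1]}] J.~J.~Wen, Wreath Macdonald polynomials as eigenstates,
arXiv:1904.05015.

\item[{[W2]}] J.~J.~Wen, Shuffle approach to wreath Pieri operators,
arXiv:2402.06007.

\item[{[Z]}] M.~Zabrocki, $q$-Analogs of symmetric function operators,
{\it Discrete Math.} {\bf 256} (2002), 831--853. Statement numbers refer to the
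arXiv version.

\end{list}

\end{document}
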